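\documentclass[a4paper,reqno]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Roman{claim}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notations*}{Notations}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\KK}{\mathcal K}
\DeclareMathOperator{\tr}{tr}

\title[Hypersurfaces with small convex boundary]{On constant higher order mean curvature hypersurfaces in $\HH^{\MakeLowercase{n}}\times\RR$ with small convex boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study compact connected hypersurfaces of positive constant $r$-th mean curvature embedded in $\HH^n\times[0,\infty)$ and spanning a convex hypersurface of $\HH^n\times\{0\}$ of small diameter $d$, the bound on $d$ being independent of the shape of the boundary. For $r=1$ we show that they are all topological disks. For arbitrary $r$ we reach the same conclusion unless the height, the inradius of the boundary, and the $(r-1)$-th power of its least principal curvature are all $O(d^2)$. This extends a theorem of Nelli, Pipoli and Russo on horoconvex boundaries. We also show that, unless the height is $O(d^2)$, the inradius is comparable to $d$.
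\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The \emph{$r$-th mean curvature} of an $n$-dimensional hypersurface is $H_r=\binom nr^{-1}\sigma_r$, where $\sigma_r$ is the $r$-th elementary symmetric function of the principal curvatures. An \emph{$H_r$-hypersurface} is one on which $H_r$ is a positive constant. A long-standing question asks whether a compact $H_r$-hypersurface embedded in a half-space, with convex boundary in the bounding hyperplane, has to be a disk.

For constant mean curvature surfaces in $\RR^3$, Ros and Rosenberg \cite{RR} gave a positive answer when the boundary is strictly convex and the mean curvature lies below a threshold depending on the curvature of the boundary. Results of this kind were then obtained by Semmler \cite{Se} in $\HH^3$, by Nelli--Semmler \cite{NS} for Euclidean $H_r$-hypersurfaces, and by Nelli--Pipoli--Tassi \cite{NPT} for Weingarten surfaces. The recent classification of constant mean curvature disks with circular boundary \cite{Es,MaN} is complementary to these, as there the topology is a hypothesis.

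In $\HH^n\times\RR$ the known results require the boundary to be \emph{horoconvex}, i.e.\ to have principal curvatures larger than one. For $H_r\le (n-r)/n$ the hypersurface is then a graph, by Elbert--Sa Earp \cite{ES}. For larger $H_r$, the case $r=1$ was treated by Moraru--Nelli \cite{MN} for $n=2$, and by Nelli--Pipoli \cite{NP} for small pinched boundaries. The result closest to ours is the main theorem of Nelli--Pipoli--Russo \cite{NPR}: for every $r$, the hypersurface is a disk if its boundary is horoconvex and lies in a disk of radius $\delta(n,r,H_r)$.

The purpose of this paper is to pass from horoconvex to convex boundaries, with a threshold that does not depend on their shape.

\begin{theorem*}
Given $n\ge2$, $1\le r\le n$ and $H_r>0$, there are $\delta,C_0>0$ with the following property. Let $M$ be a compact connected $H_r$-hypersurface embedded in $\HH^n\times[0,\infty)$, whose boundary $\Gamma=M\cap(\HH^n\times\{0\})$ bounds a convex domain $\Omega$ of diameter $d\le\delta$. Then $M$ is a topological disk in each of the following cases:
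\begin{enumerate}
\item[(a)] $r=1$ or $r=n$;
\item[(b)] $\Omega$ contains a disk of radius $C_0d^2$;
\item[(c)] $r\geq 2$ and the principal curvatures of $\Gamma$ are at least $C_0d^{2/(r-1)}$;
\item[(d)] the height of $M$ exceeds $C_0d^2$.
\end{enumerate}
Moreover, case \textup{(d)} can only occur if $\Omega$ contains a disk of radius $d/C_0$.
\end{theorem*}

Small horoconvex boundaries fall under (a) or (c), so the theorem contains that of \cite{NPR}. We do not use the latter, and in fact our proof also supplies the uniformity of its constant (Remark \ref{rem:main}). The same proof works in $\RR^{n+1}$, where it shows that the threshold of Ros and Rosenberg can be taken to be a universal constant divided by the diameter. Two problems are not settled here: removing the smallness of $d$ when $r<n$, and, for $2\le r<n$, the very thin configurations in which (b), (c) and (d) all fail.

The proofs in \cite{NP,NPR} roll a barrier along $\Gamma$ to show that $M$ is a graph inside $\Omega\times\RR$, and this needs an upper bound on the curvature of $\Gamma$. We prove instead that the lower part of $M$ is star-shaped with respect to dilations that are almost parabolic. The main difficulty is then to find the right center for these dilations. In case (d) it lies below the highest point of $M$.

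The paper is organized as follows. Section \ref{sec:barriers} gathers the consequences of Alexandrov reflection and divides the hypersurfaces into short and tall ones. In Section \ref{sec:dilations} we prove a comparison principle for dilations. Section \ref{sec:estimates} describes tall hypersurfaces near their boundary, and in Section \ref{sec:main} we prove the main result (Theorem \ref{thm:main}).

\section{Reflections and barriers}\label{sec:barriers}

\begin{notations*}
Throughout, $M$ is a smooth compact connected $H_r$-hypersurface embedded in $\HH^n\times[0,\infty)$. It meets the slice $t=0$ exactly along its boundary $\Gamma$, which bounds a compact convex domain $\Omega$ of diameter $d$. We write $h=\max_Mt$ and $k=H_r^{1/r}$. Let $W$ be the compact domain bounded by $M\cup\Omega$, and let $W^\circ=W\setminus M$, an open subset of $\HH^n\times[0,\infty)$. The outer unit normal is $\nu$, the second fundamental form is $A=\nabla\nu$, and $A[\xi]=A(\xi,\xi)$. Outside Section \ref{sec:estimates} and Claim \ref{cl:tall}, the constants $c,C>0$ and those implicit in $O(\cdot)$ depend only on $n,r,H_r$.

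We use Klein coordinates $x$ on $\HH^n$ centered at a point $o\in\Omega$, so that $\Omega$ is convex in the Euclidean sense. The Euclidean norm is $|\cdot|$, the Riemannian one is $\|\cdot\|$, and $|x|=\tanh\rho$, where $\rho$ is the distance from $o$. The metric of $\HH^n$ is $\delta_{ij}+O(|x|^2)$. For a vector $\xi=(\xi_h,\xi_t)$, the Christoffel form of the product is
\begin{equation}\label{eq:christoffel}
\Theta_x[\xi]=\frac{2\,x\cdot\xi_h}{1-|x|^2}\,\xi_h .
\end{equation}
\end{notations*}

Let $\KK$ be the component of $\{\sigma_r>0\}$ containing the identity in the space of symmetric forms, and let $F=(\sigma_r/\binom nr)^{1/r}$ on $\KK$. We use the following standard facts, see \cite{CNS,LT}. The cone $\KK$ is convex and stable under addition of non-negative forms. The function $F$ is concave with positive definite derivative, and
\begin{equation}\label{eq:F}
F(A)\le \tfrac1n\tr A,\qquad F(A+sI)\ge F(A)+s\quad(s\ge0).
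\end{equation}
If $i\le r$ eigenvalues of a form in $\KK$ are deleted, then $\sigma_{r-i}$ of the remaining ones is positive.

For small $s>0$ the strictly convex function $t+s(\cosh\rho+t^2)$ attains its maximum over $W$ at an interior point of $M$, where $A>0$. By connectedness, $A\in\KK$ and $F(A)=k$ on all of $M$. Hence the tangency principle \cite{FS} applies: two hypersurfaces with $A\in\KK$ and $F(A)=k$ coincide locally if they are tangent with the same normal, at an interior or boundary point, and one lies on one side of the other.

\begin{lemma}\label{lem:reflection}
The following statements hold.
\begin{enumerate}
\item The points of $M$ with horizontal tangent space lie in $\Omega\times\RR$.
\item If $(x,t)\in W$ and $\rho(x')<\rho(x)-2d$, then $(x',t)\in W^\circ$.
\item At points of $M$ with $4d\le|x|\le c$, one has $\langle\nu,\xi\rangle>0$ for all horizontal $\xi\ne0$ making a Euclidean angle at most $\pi/4$ with $x$.
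\item $M\cap\{t>h/2\}$ is the graph of a smooth function $v$, and $\{h-v<t<v\}\subset W^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P\subset\HH^n$ be a hyperplane disjoint from $\Omega$, and $P^+$ its open side not containing $\Omega$. Alexandrov's method can be run until $P\times\RR$ is reached, since the reflected points have positive height and so avoid $\Gamma$. Thus the reflection of $W\cap(P^+\times\RR)$ lies in $W^\circ$, and $\nu$ points strictly into $P^+\times\RR$ along $M\cap(P\times\RR)$. This gives (1). For (2), take for $P$ the bisector of $x$ and $x'$, noting that every point of $\Omega$ is closer to $x'$. For (3), take the hyperplane through $x$ orthogonal to $\xi$. Reflections across the slices $t=s>h/2$ give (4) in the same way.
\end{proof}

Let $\lambda$ be the function $\lambda_{H_r,0}$ of \cite[Section 1]{NPR}. The graph $t=\lambda(\rho)$ is a smooth rotational $H_r$-hypersurface, and $\lambda(\rho)=\frac k2\rho^2+O(\rho^4)$. Fix $\rho_0>0$ such that $\lambda$ is defined and strictly convex on $[0,2\rho_0]$. We call \emph{cap} an isometric copy of the graph over $\{\rho\le R\}$, $R\le\rho_0$. From now on we set $\lambda(\rho)=0$ for $\rho\le0$ and $\lambda(\rho)=\lambda(\rho_0)$ for $\rho\ge\rho_0$. The words short and tall are borrowed from \cite{NP}, with a different threshold.

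\begin{lemma}\label{lem:position}
Assume $d<\rho_0/4$. Then
\begin{equation}\label{eq:position}
\lambda(\rho-3d)\le t\le h-\lambda(\rho-2d)\qquad\text{on }W,
\end{equation}
and one of the following holds.
\begin{enumerate}
\item $M$ is \emph{short}: $h\le\lambda(d)$ and $W\subset\{\rho\le3d\}$.
\item $M$ is \emph{tall}: $h\ge\lambda(\rho_0/2)$, and $(x,h-\lambda(R))\in W$ whenever $\rho(x)+2d<R<\rho_0/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a closed horizontal disk of radius $R<\rho_0$ lies in $W^\circ$. Push a cap of radius $R$ vertically through it, vertex first. The part that has crossed the disk has its boundary in $W^\circ$. By the tangency principle it cannot touch $M$ as long as it stays in $\{t>0\}$.

Let $(x,t)\in W$. We use disks at height $t$ provided by Lemma \ref{lem:reflection}(2). Pushing upwards through disks centered at $o$ gives the second inequality in \eqref{eq:position}. For the first, push downwards through disks centered at a point $x_0$ with $\rho(x_0)$ slightly larger than $d$. The vertex cannot reach $(x_0,0)$, which is not in $W$.

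Now let $s\ge0$ satisfy $h-\lambda(\rho_0/2)<s<h$. By \eqref{eq:position}, $\rho<\rho_0$ on $W\cap\{t\ge s\}$. By the tangency principle, $t+\lambda(\rho)$ attains its maximum over this set at level $s$. So there is $(x,s)\in W$ with $s+\lambda(\rho(x))\ge h$. If $h<\lambda(\rho_0/2)$, we take $s=0$ and get $h\le\lambda(d)$, and then (1) follows from \eqref{eq:position}. Otherwise we take $s=h-\lambda(R)$, and (2) follows from Lemma \ref{lem:reflection}(2).
\end{proof}

We shall upgrade such bounds by means of the small perturbation theorem.

\begin{theorem}[Savin \cite{Sa}]\label{thm:savin}
Let $\mathcal F(X,p,z,x)$ be non-decreasing in the symmetric matrix $X$ for $|p|,|z|\le\delta_0$ and $x\in B_1$, with $\mathcal F(0,0,0,x)=0$. Assume that $\mathcal F$ is $C^2$ and uniformly elliptic where also $|X|\le\delta_0$. Given $\varepsilon>0$, every solution of $\mathcal F(D^2\phi,D\phi,\phi,x)=0$ in $B_1$ with $\sup|\phi|$ small enough satisfies $\|\phi\|_{C^{2,1/2}(B_{1/2})}\le\varepsilon$. The smallness depends only on $n$, $\delta_0$, $\varepsilon$, the ellipticity constants and the $C^2$ norm of $\mathcal F$.
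\end{theorem}

To apply it, we write our equation as $\widetilde F(A)=0$, where $\widetilde F(A)$ is the unique $s\in\RR$ with $A-sI\in\KK$ and $F(A-sI)=k$. This function is smooth, with positive definite derivative, on the space of all symmetric forms. The unknown $\phi$ will be the difference between two functions describing $M$ and a cap as graphs.

\section{Almost parabolic dilations}\label{sec:dilations}

We want to compare $M$ with its images under $(x,t)\mapsto(e^{-\tau}x,e^{-\gamma\tau}t)$, with $\gamma$ slightly larger than $2$. These maps decrease $H_r$ where the tangent space is horizontal. Elsewhere they are far from conformal, and their effect on $H_r$ depends on all of $A$, for which we have no bound. We compensate by thickening the image with horizontal disks of variable radius, a device in the spirit of Caffarelli's sup-convolutions \cite{Ca}. The next lemma expresses this compensation. Inequalities related to \eqref{eq:newton} below can be found in \cite{LT}.

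\begin{lemma}\label{lem:algebra}
Let $e\in\RR^n$ be a unit vector, $E=e^\perp$, and $m,s>0$. Let $A'\in\KK$, and let $A$ be a symmetric form such that
\[
A[\xi+ae]\ge A'[\xi+\zeta+mae]-\frac{|\zeta|^2}{s}+\frac{n(m-1)^2}{s}a^2
\]
for all $\xi,\zeta\in E$ and $a\in\RR$. Then $A\in\KK$ and $\sigma_r(A)\ge m^2\sigma_r(A')$.
\end{lemma}

\begin{proof}
Let $Q\in\KK$ have eigenvalues $\kappa_i$, and put $T_i=\partial\sigma_r/\partial\kappa_i>0$. We first show that, for every $l$,
\begin{equation}\label{eq:newton}
(T_l\kappa_l-\sigma_r(Q))^2\le nT_l\sum_{i\ne l}T_i\kappa_i^2 .
\end{equation}
Let $S_j$ be the elementary symmetric functions of $(\kappa_i)_{i\ne l}$. Then $T_l=S_{r-1}$ and $\sigma_r(Q)=\kappa_lS_{r-1}+S_r>0$. The left-hand side of \eqref{eq:newton} is $S_r^2$, which vanishes if $r=n$. For $r<n$ we write
\[
\sum_{i\ne l}T_i\kappa_i^2=\kappa_l(S_1S_{r-1}-rS_r)+S_1S_r-(r+1)S_{r+1}.
\]
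The coefficient of $\kappa_l$ equals $\sum_{i\ne l}\kappa_i^2\,\partial^2\sigma_r/\partial\kappa_i\partial\kappa_l\ge0$, and $\kappa_l>-S_r/S_{r-1}$. Hence the sum is at least $rS_r^2/S_{r-1}-(r+1)S_{r+1}$. Newton's inequality $(r+1)(n-r)S_{r-1}S_{r+1}\le r(n-1-r)S_r^2$ bounds this from below by $\frac r{n-r}S_r^2/S_{r-1}$, which proves \eqref{eq:newton}.

Put $P=e\otimes e$ and $\Pi=I-P$. The hypothesis gives $A'\le I/s$ on $E$. So for $0<p<s$ the form
\[
Q_0(p)[\xi]=\sup_{\zeta\in E}\bigl(A'[\xi+\zeta]-|\zeta|^2/p\bigr),\qquad \xi\in\RR^n,
\]
equals $A'(I-p\Pi A')^{-1}$, and solves $\dot Q_0=Q_0\Pi Q_0$ with $Q_0(0)=A'$. As $p\to s$ it increases to $Q_0(s)$, which is finite by hypothesis. Let $1/\chi(p)$ be the affine function with $\chi(0)=1$ and $\chi(s)=m$, and set
\[
J=\Pi+\chi P,\qquad q=\dot\chi/\chi,\qquad Q=JQ_0J+npq^2P .
\]
Since $q/\chi$ is the constant $(1-1/m)/s$, we find
\[
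\dot Q=Q\Pi Q+q(PQ+QP)+nq^2P,\qquad Q(0)=A',
\]
and the hypothesis reads $Q(s)\le A$. As long as $Q\in\KK$, let $e_l$ be the components of $e$ in an orthonormal eigenbasis of $Q$. By \eqref{eq:newton},
\[
\frac{d}{dp}\sigma_r(Q)-2q\,\sigma_r(Q)
=\sum_le_l^2\Bigl(\sum_{i\ne l}T_i\kappa_i^2+2q\bigl(T_l\kappa_l-\sigma_r(Q)\bigr)+nq^2T_l\Bigr)\ge0 .
\]
Thus $\sigma_r(Q)\ge\chi^2\sigma_r(A')$, so $Q$ stays in $\KK$ up to $p=s$, and the lemma follows.
\end{proof}

Given positive constants $N,\Lambda,\epsilon$, we put
\[
\gamma=2+\Lambda\epsilon,\qquad \eta(x,t)=\Lambda\epsilon^2+N|x|^2+\frac{t^2}{2\epsilon^2}.
\]
For $\tau>0$, $z=(x,t)$ and $\omega\in\RR^n$ with $|\omega|\le1$, we set $\theta=\min\{\tau,1\}$ and
\[
\Phi_\tau(z,\omega)=\bigl(e^{-\tau}(x+\theta\eta(z)\omega),\,e^{-\gamma\tau}t\bigr).
\]

\begin{proposition}\label{prop:sliding}
There are $N,\Lambda,\epsilon_0>0$, depending only on $n,r,H_r$, with the following property. Let $\epsilon\le\epsilon_0$ and $0<T\le\epsilon^2$, and write $Z=W\cap\{t\le T\}$ and $W_T=W\cap\{t=T\}$. Assume that
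\begin{enumerate}
\item $Z\subset\{|x|\le\epsilon\}$ and $\Omega\supset\{|x|\le3\Lambda\epsilon^2\}$;
\item $\Phi_\tau(z,\omega)\in W^\circ$ for all $z\in W_T$, $\tau>0$ and $|\omega|\le1$.
\end{enumerate}
Then \textup{(2)} holds for all $z\in Z$, and $(M\cap Z)\cup W_T$ is a topological disk.
\end{proposition}

\begin{proof}
We choose $N$ large, then $\Lambda\ge N^2$ large, then $\epsilon_0$ small. The constants $C$ below do not depend on these choices. Put $w=\Lambda\epsilon^2$. On $Z$ we have $w\le\eta\le2w$, $|D_x\eta|\le2N\epsilon$ and $|\eta_t|\le1$.

For large $\tau$ all the points $\Phi_\tau(z,\omega)$, $z\in Z$, are close to the origin, hence in $W^\circ$. Suppose that the first assertion is false, and take the largest $\tau>0$ for which it fails. All these points then lie in $W$, and some $z'=(x',t')=\Phi_\tau(z,\omega)$ lies on $M$. By (2), $t<T$. Also $t>0$, for otherwise $x'=e^{-\tau}x+(1-e^{-\tau})p$ with $x\in\Omega$ and $|p|\le2w$, and this is an interior point of $\Omega$. Since $\Phi_\tau(\cdot,\omega)$ is a local diffeomorphism, $z\in M$.

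Let $f$ be the signed distance from $M$ near $z'$, negative in $W^\circ$. Then $f\circ\Phi_\tau$ has a local maximum on $W\times\{|\omega|\le1\}$ at $(z,\omega)$. We use primes for objects at $z'$, and let $b,b'$ be the lengths of the horizontal parts of $\nu,\nu'$.

\emph{First order conditions.} If $b'=0$, varying $\omega$ gives $A'\le0$ on a half-space of horizontal directions, hence on all of $T_{z'}M$. This contradicts \eqref{eq:F}. So $b'>0$, and $\omega=D_xf/|D_xf|$.

Let $L$ be the differential of $\Phi_\tau(\cdot,\omega)$ at $z$. Then $df\circ L=\alpha\langle\nu,\cdot\rangle$ for some $\alpha>0$. We have
\[
L\partial_t=e^{-\gamma\tau}\partial_t+e^{-\tau}\theta\eta_t\,\omega,\qquad
L\xi=e^{-\tau}\bigl(\xi+\theta\,d\eta(\xi)\,\omega\bigr)\quad\text{for horizontal }\xi .
\]
The metric coefficients at $x$ and $x'$ differ by $O(\theta\epsilon^2)$. So on horizontal vectors $e^\tau L$ is within $O(\theta N\epsilon)$ of an isometry. It follows that $b>0$ and
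\begin{equation}\label{eq:beta}
\beta\coloneqq\frac{\alpha b}{b'}=e^{-\tau}\bigl(1+O(\theta N\epsilon)\bigr),\qquad
\frac b2\le\frac{e^{-\tau}df(\omega)}{\alpha}\le2b .
\end{equation}
Set $m=e^{-\gamma\tau}/\alpha$. Then $mb'=(1+O(\theta))b$, and evaluating $df\circ L$ on $\partial_t$ gives $m\nu'_t=\nu_t+O(\theta b)$. As $(b,\nu_t)$ and $(b',\nu_t')$ are unit vectors,
\begin{equation}\label{eq:m}
|m-1|\le C\theta b .
\end{equation}

Split $T_zM=E\oplus\RR\mathbf e$ orthogonally, where $E$ is horizontal and $\mathbf e$ is the unit vector with $dt(\mathbf e)=b$. Do the same at $z'$. Then $L(E)=E'$, and the $\mathbf e'$-component of $L\mathbf e$ is $e^{-\gamma\tau}b/b'=\beta m$. Its $E'$-component is $O(\beta\theta N\epsilon)$, because the horizontal part of $\mathbf e$ is orthogonal to $E$, and $\omega$ is orthogonal to $E'$ up to $O(\epsilon^2)$. We identify $T_zM$ with $T_{z'}M$ by the isometry that sends $\mathbf e$ to $\mathbf e'$ and equals on $E$ the orthogonal polar factor of $L|_E$. For $\xi=\xi_0+a\mathbf e$ with $\xi_0\in E$, we obtain
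\begin{equation}\label{eq:L}
\beta^{-1}L\xi=\xi_0+\zeta_1+ma\mathbf e,\qquad \zeta_1\in E,\quad\|\zeta_1\|\le C\theta N\epsilon\|\xi\| .
\end{equation}

\emph{Second order conditions.} Let $\zeta_2\in E'$. Move $z$ along the geodesic of $M$ with velocity $\xi$, and move $\omega$ along the great circle with velocity $\dot\omega$ given by $e^{-\tau}\theta\eta\dot\omega=\beta\zeta_2$. The image curve has velocity $\xi'=L\xi+\beta\zeta_2$, and the second derivative of $f$ along it is non-positive. Since $df(\dot\omega)=0$, this means
\begin{equation}\label{eq:second}
\alpha A[\xi]\ge A'[\xi']+e^{-\tau}df(\omega)\,\theta\bigl(D^2\eta[\xi]-\eta|\dot\omega|^2\bigr)+df\bigl(\Theta_{x'}[\xi']-L\Theta_x[\xi]\bigr).
\end{equation}
Here
\[
D^2\eta[\xi]\ge N\|\xi\|^2+\frac{b^2a^2}{2\epsilon^2},\qquad
\theta\eta|\dot\omega|^2\le\frac{C\|\zeta_2\|^2}{\theta w}.
\]
Moreover $|x'-x|\le C\theta$ and $e^\tau\xi'_h=\xi_h+O(\theta\|\xi\|+\|\zeta_2\|)$. So by \eqref{eq:christoffel} the last vector in \eqref{eq:second} is horizontal, of length at most $Ce^{-\tau}(\theta\|\xi\|^2+\|\zeta_2\|^2/\theta)$.

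We divide \eqref{eq:second} by $\alpha$, use \eqref{eq:beta} and \eqref{eq:L}, and write $\zeta=\zeta_1+\zeta_2$, which is an arbitrary element of $E$. For a constant $C_1=C_1(n)$ we get
\[
A[\xi]\ge\frac{\beta^2}\alpha A'[\xi_0+\zeta+ma\mathbf e]-\frac{C_1b}{\theta w}\|\zeta\|^2+\frac{\theta b^3}{4\epsilon^2}a^2
+\theta b\Bigl(\frac N2-C-\frac{CN^2}\Lambda\Bigr)\|\xi\|^2 .
\]
For large $N$ the last bracket is at least $N/4$. Let $s=\theta w/(C_1b)$. By \eqref{eq:m},
\[
\frac{n(m-1)^2}s\le\frac{C\theta b^3}{\Lambda\epsilon^2}\le\frac{\theta b^3}{4\epsilon^2}.
\]
So Lemma \ref{lem:algebra} applies to $A-\frac N4\theta bI$ and $\frac{\beta^2}\alpha A'$. Furthermore, when $\Lambda/N$ is large,
\[
\beta^2/\alpha=m\,e^{\Lambda\epsilon\tau}\bigl(1+O(\theta N\epsilon)\bigr)\ge m .
\]
Using \eqref{eq:F} and \eqref{eq:m} we conclude that
\[
k=F(A)\ge m^{1+2/r}k+\tfrac N4\theta b\ge k+\bigl(\tfrac N4-C\bigr)\theta b .
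\]
This is a contradiction for large $N$, and the first assertion is proved.

Now take $\omega=0$. Each orbit of the dilations in $(\RR^n\times[0,\infty))\setminus\{0\}$ meets $Z$ in a half-orbit, whose endpoint is its only point on $(M\cap Z)\cup W_T$. This compact set is therefore homeomorphic to the space of orbits, which is a closed hemisphere.
\end{proof}

\section{Estimates for tall hypersurfaces}\label{sec:estimates}

In this section $M_j$ is a sequence of tall hypersurfaces with $d_j\to0$. We take $j$ large and often omit it, and constants may depend on the sequence. We center the coordinates at the projection $o$ of a highest point of $M$, which lies in $\Omega$ by Lemma \ref{lem:reflection}(1).

Let $u^*=h-v$ describe the reflection of the top of $M$ across $t=h/2$. By Lemma \ref{lem:position},
\begin{equation}\label{eq:top}
\lambda(\rho-2d)\le u^*\le\lambda(\rho+2d)\qquad\text{for }\rho\le\rho_0/8 .
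\end{equation}
By Theorem \ref{thm:savin}, $u_j^*\to\lambda(\rho)$ in $C^2$ near the origin. Hence, for a fixed small $R_*>0$,
\begin{equation}\label{eq:convex}
u^*(0)=0,\quad Du^*(0)=0,\quad \tfrac34kI\le D^2u^*\le\tfrac32kI\quad\text{for }|x|\le2R_* .
\end{equation}
On this ball we define
\[
u(x)=\max\bigl(\{0\}\cup\{t<v(x):(x,t)\in M\}\bigr),\qquad \mu_j(R)=\min_{|x|=R}(u^*-u).
\]
The function $u$ is upper semicontinuous, $0\le u\le u^*$, and $\{u<t<v\}\subset W^\circ$. If $u(x)=0$ then $x\in\Omega$, and if $u(x)>0$ then $(x,u(x))\in M$.

\begin{lemma}\label{lem:monotone}
The point $o$ is interior to $\Omega$, and $\mu_j$ is non-decreasing on $(0,R_*]$.
\end{lemma}

\begin{proof}
Suppose $o\in\Gamma$. Near $(o,0)$ the hypersurface $M$ lies in $\{0\le t\le u^*\}$, and the region above $u^*$ lies in $W$. So $M$ is locally a graph over the exterior of $\Omega$, with $W$ above it, and it touches the graph of $u^*$ tangentially from below at $o$. By the boundary tangency principle the two graphs coincide. This is impossible, as $u^*>0$ on $\Gamma\setminus\{o\}$.

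Fix $R\le R_*$ and let $s_0=\frac12\max_{|x|=R}(u+v)=\frac12(h-\mu_j(R))$. We reflect the part of $W\cap\{|x|\ge R\}$ above the slice $t=s$, and let $s$ decrease towards $s_0$. By \eqref{eq:position}, \eqref{eq:top} and \eqref{eq:convex}, the points of this set have height at most $\max_{|x|=R}v\le2s_0$. So for $s>s_0$ their reflections have positive height. For $s_0<s\le h/2$, over the sphere $|x|=R$ the hypersurface $M$ does not meet the slice $t=s$, and the reflected points lie in $W^\circ$, because $u<2s-v<s<v$ there.

A first contact, or a first vertical tangent space along the slice, would therefore occur in $\{|x|>R\}$. By the tangency principle, some component of $M\cap\{|x|>R,\ t>s\}$ would have its reflection in $M$. Its closure cannot reach $|x|=R$, so together with its reflection it would form a closed hypersurface inside $M$, which is absurd. Hence the reflection can be continued for all $s>s_0$, and $u+v\le2s_0$ for $R\le|x|\le R_*$. This is the monotonicity of $\mu_j$.
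\end{proof}

We blow up at the scale
\[
\ell_j=\sup\{R\le R_*:\mu_j(R)\ge kR^2/4\}.
\]
Since $u=0$ near $o$, we have $\ell_j>0$. By \eqref{eq:position} and \eqref{eq:top}, $u^*-u\le Cd(|x|+d)$, so $\ell_j\le Cd_j$. After passing to a subsequence, $\Omega_j/\ell_j$ converges locally to a closed convex set $\Omega_\infty\ni0$. We set
\[
U_j(y)=\frac{u_j(\ell_jy)}{\ell_j^2},\qquad U(y)=\limsup_{j\to\infty,\ y'\to y}U_j(y'),\qquad V=\frac k2|y|^2-U,
\]
and $\mu(R)=\min_{|y|=R}V$. Note that $u_j^*(\ell_jy)/\ell_j^2\to\frac k2|y|^2$ locally uniformly. So $V$ is lower semicontinuous, and $\mu(R)$ is the lower limit of $\mu_j(\ell_jR')/\ell_j^2$ as $j\to\infty$ and $R'\to R$. Hence $\mu$ is non-decreasing, and
\begin{equation}\label{eq:V}
0\le V\le\tfrac k2|y|^2,\qquad \tfrac k4\le\mu(R)\le\tfrac k4R^2\quad\text{for }R>1 .
\end{equation}

\begin{lemma}\label{lem:fat}
The set $\Omega_\infty$ is compact and contains a closed ball $\overline B_a$, centered at the origin, in its interior. Moreover $U_j=0$ on $\overline B_a$ for large $j$. In particular $d_j\le C\ell_j$.
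\end{lemma}

\begin{proof}
\emph{Step 1: $V$ is superharmonic in the viscosity sense at each $y_0$ with $U(y_0)>0$ or $y_0\notin\Omega_\infty$.} Let $\varphi$ be smooth, and let $U-\varphi$ have a strict local maximum at $y_0$. Along a subsequence, $U_j-\varphi$ has local maxima at points $y_j\to y_0$ with $U_j(y_j)\to U(y_0)$. In both cases $U_j(y_j)>0$. So the region above a vertical translate of the graph of $\ell^2\varphi(x/\ell)$ lies locally in $W$ and touches $M$ at an interior point. By \eqref{eq:F} its mean curvature there is at least $k$. Its slope is $O(\ell)$, so in the limit $\Delta\varphi(y_0)\ge nk$.

Consequently $V$ is superharmonic outside $\Omega_\infty$. Also $V_R=\min\{V,kR^2/2\}$ is superharmonic on $\{|y|>R\}$, since $V<kR^2/2$ implies $U>0$ there.

\emph{Step 2: the origin is interior to $\Omega_\infty$.} Otherwise we may assume $\Omega_\infty\subset\{y_1\le0\}$. By \eqref{eq:V}, $V\ge ky_1/8$ on the boundary of $B_2\cap\{y_1>0\}$, hence inside. This contradicts $V\le\frac k2|y|^2$.

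\emph{Step 3: on compact subsets of the interior of $\Omega_\infty$, $U_j=0$ for large $j$.} Let $y_0$ be an interior point. Choose $c>0$ such that the $2c$-neighborhood of the segment $[0,y_0]$ lies in $\Omega_\infty$. Consider the solids
\[
\bigl\{|x-x_0|\le s+nt^2/s,\quad 0\le t\le k(|x_0|+2s)^2\bigr\},
\]
first with $x_0=0$ and $s$ increasing in $(0,c\ell]$, then with $s=c\ell$ and $x_0$ moving from $0$ to $\ell y_0$. On all of them $t/s=O(\ell)$. So their bottom faces lie in the interior of $\Omega$, and their top faces lie above $u^*$ by \eqref{eq:convex}. Both faces are thus in $W^\circ$. The principal curvatures of the lateral boundary, multiplied by $s$, tend to $1,\dots,1,-2n$ as $j\to\infty$. So its mean curvature is negative, and it cannot touch $M$ from inside $W$. The solids lie in $W^\circ$ for very small $s$, hence they all do. This gives $U_j=0$ on $B_c(y_0)$.

\emph{Step 4: $\Omega_\infty$ is bounded.} Let $G(R)=\log R$ if $n=2$ and $G(R)=-R^{2-n}$ otherwise. For $R>1$, the minimum of $V_R$ over a sphere of radius $R'\in(R,\sqrt2R)$ is $\mu(R')$, by \eqref{eq:V}. Comparison with radial harmonic functions shows that $\mu$ is locally concave as a function of $G$ on $(1,\infty)$, hence concave. Therefore
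\begin{equation}\label{eq:growth}
\mu(3R)-\mu(R)\le CR^{2-n}\qquad\text{for }R\ge2 .
\end{equation}
Suppose that $\Omega_\infty$ is unbounded. By convexity there is a unit vector $e$ such that all the balls $\overline B_a(2Re)$ lie in its interior. For large $R$ the superharmonic function $V_R-\mu(R)$ is non-negative on $\{R<|y|<4R\}$. By Step 3 and \eqref{eq:V}, it is at least $kR^2/4$ on $\overline B_a(2Re)$. The Green function of this annulus with pole $2Re$ is at most $C\log R$ on $\partial B_a(2Re)$, and at least $cR^{2-n}$ on $|y|=3R$. By comparison,
\[
\mu(3R)-\mu(R)\ge cR^{4-n}/\log R,
\]
which contradicts \eqref{eq:growth}.
\end{proof}

All of the above remains true along any further subsequence, with $U$ redefined accordingly.

\begin{lemma}\label{lem:far}
Along a subsequence, there is $R_1$ with $\Omega_\infty\subset B_{R_1}$ such that the following holds. Over any compact subset of $\{|y|\ge R_1\}$ and for large $j$, the set $W$ is the region $\{u\le t\le v\}$, and $U_j\to U$ in $C^2$. Moreover
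\begin{equation}\label{eq:far}
y\cdot DU(y)>2U(y),\qquad U(e^{-\tau}y)<e^{-2\tau}U(y)\qquad\text{for }|y|\ge R_1,\ \tau>0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix a large $R$ and use the coordinates $X=x/(R\ell)$, $s=t/(R\ell)^2$. Recall that $d\le C\ell$. By \eqref{eq:position} and \eqref{eq:top}, over $\frac14\le|X|\le4$ the part of $M$ below the graph of $v$ lies within $C/R$ of the cap $t=\lambda(\rho)$. The set $W$ contains the region just above this shell and misses the region below it. In these coordinates the cap converges smoothly to the paraboloid $s=\frac k2|X|^2$.

Let $\frac12\le|X_0|\le2$. By Lemma \ref{lem:reflection}(3), in a neighborhood of fixed size of $(X_0,\frac k2|X_0|^2)$ the hypersurface $M$ is a smooth graph in the \emph{horizontal} direction $X_0$. So is the cap, and the two graphs differ by $O(1/R)$. For first derivatives close to those of the paraboloid the tangent space is not vertical. There the shape operator $A$ depends smoothly on the $2$-jet of the graph and on the parameter $R\ell$, up to and including $R\ell=0$, where it becomes the Hessian of $s$ as a function of $X$. Hence Theorem \ref{thm:savin} applies with uniform constants. It shows that the two graphs are arbitrarily close in $C^{2,1/2}$ when $R$ is large and $j\ge j(R)$. In particular this part of $M$ is a single vertical graph, namely that of $u$.

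Along a subsequence, therefore, $U_j\to U$ in $C^2_{loc}$ outside a ball. There $F(D^2U)=k$, and $D^2U\to kI$ at infinity. So the positive function $V$ solves $a^{il}V_{il}=0$, where
\[
a^{il}=\int_0^1F^{il}(kI-pD^2V)\,dp\longrightarrow\tfrac1n\delta^{il}\qquad\text{as }|y|\to\infty,
\]
with scale invariant H\"older bounds. By the Harnack inequality and Schauder estimates, as $R\to\infty$ the functions $V(Ry)/\mu(R)$ subconverge in $C^2_{loc}$ to positive harmonic functions on $\RR^n\setminus\{0\}$. Such a function is $c_1+c_2|y|^{2-n}$ with $c_1,c_2\ge0$. Since $\mu$ is non-decreasing, every limit is the constant $1$. Hence $y\cdot DV=o(V)$, and
\[
y\cdot DU-2U=2V-y\cdot DV>0
\]
outside some ball $B_{R_0}$. Thus $V/|y|^2$ is strictly decreasing along rays outside $B_{R_0}$. It tends to zero uniformly at infinity. It has a positive lower bound on $B_{R_0}\setminus\{0\}$, because $V=\frac k2|y|^2$ on $\overline B_a$ and $V\ge\mu(a)>0$ elsewhere. So for $|y|$ large it is strictly smaller at $y$ than at any $e^{-\tau}y$. This is the second inequality in \eqref{eq:far}.
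\end{proof}

\section{Ros--Rosenberg type theorem for convex boundaries}\label{sec:main}

We can now prove the main result. Together with Remark \ref{rem:main}(1), it gives the theorem in the Introduction.

\begin{theorem}\label{thm:main}
There are $\delta,C_0>0$, depending only on $n$, $r$ and $H_r>0$, with the following property. Let $M$ be a compact connected $H_r$-hypersurface embedded in $\HH^n\times[0,\infty)$, of height $h$. Assume that its boundary $\Gamma=M\cap\{t=0\}$ bounds a convex domain $\Omega$ of diameter $d\le\delta$.
\begin{enumerate}
\item If $h>C_0d^2$, then $M$ is a topological disk and $\Omega$ contains a disk of radius $d/C_0$.
\item If $\Omega$ contains a disk of radius $C_0d^2$, then $M$ is a topological disk.
\item Let $h\le C_0d^2$. If $r=1$, or if $r\ge2$ and the principal curvatures of $\Gamma$ are at least $C_0d^{2/(r-1)}$, then $M$ is a graph over $\Omega$.
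\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:main}
Some comments are in order.
\begin{enumerate}
\item For $r=n$ an elementary argument applies, with no smallness assumption. Since $A>0$, $M$ is transverse to the slice along $\Gamma$, and $t$ is a Morse function with indices $0$ and $n$ only. By connectedness it has a single critical point, so $M$ is a disk.
\item Let $r_{int}$ and $r_{ext}$ be the interior and exterior rolling radii of $\Gamma$. The argument in \cite[Section 5]{NPR} fixes a number $\alpha<r_{int}/r_{ext}$ and then takes $r_{ext}$ small in terms of $\alpha$. As written, it gives a threshold depending on this ratio. Theorem \ref{thm:main} shows that the uniform statement made there is correct.
\item For $r=1$, parts (1) and (3) show that $M$ is a graph whenever the inradius of $\Omega$ is less than $d/C_0$. So a small eccentric boundary spans no large embedded solution in the half-space.
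\item All the proofs apply in $\RR^n\times\RR$, with Cartesian coordinates, $\Theta=0$ and round caps. By scaling, a compact connected hypersurface of constant mean curvature $H>0$, embedded as above in a half-space of $\RR^{n+1}$ with convex boundary, is a disk as soon as $Hd\le\delta(n)$.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We take $C_0$ large and then $\delta$ small. By Lemma \ref{lem:position}, $M$ is then tall if $h>C_0d^2$ and short otherwise.

\begin{claim}\label{cl:tall}
If $M$ is tall, then it is a disk and $\Omega$ contains a disk of radius $d/C_0$.
\end{claim}

\begin{proof}
It suffices to prove this, with some constant, along a subsequence of any sequence as in Section \ref{sec:estimates}. The assertion on $\Omega$ follows from Lemma \ref{lem:fat}.

Let $T_0=kR_1^2$ and $T=T_0\ell^2$. By \eqref{eq:position} we can take $\epsilon=C\ell$ such that $T\le\epsilon^2$ and $Z\subset\{|x|\le\epsilon\}$. Since $\Omega\supset\{|x|\le a\ell\}$, hypothesis (1) of Proposition \ref{prop:sliding} holds for large $j$. Note that $\gamma_j\to2$ and that $\eta/\ell\to0$ on $Z$.

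Suppose that hypothesis (2) fails for infinitely many $j$. Then there are bounded points $y_j$ with $(\ell_jy_j,T)\in W$, and $\tau_j>0$, such that
\begin{equation}\label{eq:fail}
U_j(y_j')\ge e^{-\gamma_j\tau_j}T_0,\qquad y_j'=e^{-\tau_j}\bigl(y_j+o(\theta_j)\bigr).
\end{equation}
The $\tau_j$ are bounded, because $U_j=0$ on $B_a$. So we may assume $y_j\to y$ and $\tau_j\to\tau$, and we get $U(e^{-\tau}y)\ge e^{-2\tau}T_0$. As $U\le\frac k2|y|^2$, this forces $|y|>R_1$. Then Lemma \ref{lem:far} gives $U_j(y_j)\le T_0$ and $U(y)\le T_0$, so $\tau=0$ by \eqref{eq:far}. Now \eqref{eq:fail} implies $U_j(y_j')-e^{-\gamma_j\tau_j}U_j(y_j)\ge0$. Dividing by $\tau_j$ and using the $C^1$ convergence, we find $2U(y)\ge y\cdot DU(y)$, contrary to \eqref{eq:far}.

By Proposition \ref{prop:sliding}, $(M\cap\{t\le T\})\cup W_T$ is a disk. In the variable $y$, the section $W_T$ contains $\overline B_{R_1}$ in its interior. Outside this ball it is $\{U_j\le T_0\}$, where $U_j$ has positive radial derivative. So $W_T$ is a closed disk with boundary $M\cap\{t=T\}$.

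Since $T>u^*$ on $\Omega$, the points of $M\cap\{t\ge T\}$ over $\Omega$ belong to the graph of $v$. By Lemma \ref{lem:reflection}(1) and \eqref{eq:convex}, the only critical point of $t$ on $M\cap\{t\ge T\}$ is a non-degenerate maximum. So $M\cap\{t\ge T\}$ is also a closed disk, with the same boundary as $W_T$. Replacing one by the other does not change the homeomorphism type, hence $M$ is a disk.
\end{proof}

\begin{claim}
If $M$ is short and $\Omega$ contains a disk of radius $C_0d^2$, then $M$ is a disk.
\end{claim}

\begin{proof}
Let $o$ be the center of that disk. By Lemma \ref{lem:position} there is $\epsilon=Cd$ such that $W\subset\{|x|\le\epsilon,\ t<\epsilon^2\}$. We apply Proposition \ref{prop:sliding} with $T=\epsilon^2$. Hypothesis (1) holds if $C_0$ is large, and (2) holds because $W_T$ is empty.
\end{proof}

\begin{claim}
Under the assumptions of \textup{(3)}, $M$ is a graph over $\Omega$.
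\end{claim}

\begin{proof}
Let $\kappa=0$ if $r=1$, and $\kappa=C_0d^{2/(r-1)}\le1$ otherwise. Center the coordinates at any point of $\Gamma$, with outer normal $\partial_1$. By \eqref{eq:christoffel}, the Euclidean and hyperbolic second fundamental forms of $\Gamma$ agree up to a factor $1+O(d^2)$. So the Euclidean principal curvatures are at least $\kappa/2$. By Blaschke's rolling theorem, or by convexity if $\kappa=0$, the function
\[
f=x_1+\frac\kappa4|x|^2+\frac{t^2}{d^2}
\]
is non-positive on $\Omega$.

Suppose that $f\ge0$ somewhere on $W\cap\{t>0\}$. Then $f$ attains its maximum over $W$ at an interior point of $M$, where $\|\nabla f\|A\ge\nabla^2f$ on the tangent space. Since $M$ is short, $|x|\le3d$ and $|f_t|\le C$ there. So $c\le\|\nabla f\|\le C$, and the unit tangent vector $\mathbf e$ of steepest ascent has $dt(\mathbf e)\ge c$. For tangent $\xi$ we have $df(\xi_h)=-f_t\xi_t$, whence
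\[
\nabla^2f[\xi]=\frac\kappa2|\xi_h|^2+\frac{2\xi_t^2}{d^2}+\frac{2f_t\xi_t\,x\cdot\xi_h}{1-|x|^2}
\ge\Bigl(\frac\kappa2-Cd^4\Bigr)|\xi_h|^2+\frac{\xi_t^2}{d^2}.
\]
If $r=1$, this gives $H_1\ge cd^{-2}$. If $r\ge2$, it gives $A\ge c(\kappa I+d^{-2}\mathbf e\otimes\mathbf e)$, and so $H_r\ge c\kappa^{r-1}d^{-2}=cC_0^{r-1}$. Both are impossible for $C_0$ large and $d$ small.

Hence $x_1<0$ on $W\cap\{t>0\}$. As the point of $\Gamma$ was arbitrary, $M\setminus\Gamma$ lies over the interior of $\Omega$. Reflections across horizontal slices then never meet $\Gamma$, and Alexandrov's method can be continued down to $t=0$. Thus $M$ is a graph over $\Omega$.
\end{proof}

The three claims prove the theorem.
\end{proof}

\section*{List of notations}

\begin{itemize}
\item $\Gamma$, $\Omega$, $d$, $h$: the boundary of $M$, the convex domain it bounds, its diameter, the height of $M$.
\item $W$, $W^\circ$, $Z$, $W_T$: the enclosed domain, $W\setminus M$, $W\cap\{t\le T\}$, $W\cap\{t=T\}$.
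\item $\KK$, $F$, $k$: the ellipticity cone, the operator $(\sigma_r/\binom nr)^{1/r}$, its value on $M$.
\item $\lambda$: the truncated profile of the rotational caps (Section \ref{sec:barriers}).
\item $\Phi_\tau$, $\gamma$, $\eta$, $\theta$: the thickened dilations and their parameters (Section \ref{sec:dilations}).
\item $v$, $u^*$, $u$: the top of $M$, its reflection, the next sheet below it (Section \ref{sec:estimates}).
\item $\ell_j$, $\Omega_\infty$, $U$, $V$, $\mu$: the blow-up scale and the limits of $\Omega$, $u$, $u^*-u$, $\mu_j$.
\end{itemize}

\end{document}
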